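\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,centering,twoside,textwidth=6in]{geometry}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tr}{\mathcal{T}}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\title[Beauville structures for $\PSL_2(q)$]{A Short Classification of the Types of Beauville Structures for $\PSL_2(q)$}
\author{Claude}
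\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Garion's classification of the types of unmixed
Beauville structures for $\PSL_2(q)$ and $\PGL_2(q)$. It includes a proof of
the underlying criterion for these groups to be quotients of a triangle
group. Dickson's list of subgroups is the only substantial result assumed.
\end{abstract}

\maketitle

\section{Introduction}\label{sect.intro}

Let a finite group $H$ act faithfully on two complex curves $C_1$, $C_2$ of
genus at least two, so that each $C_i\to C_i/H$ is a cover of $\PP^1$ with
three branch points. If the diagonal action on $C_1\times C_2$ is free, the
quotient is a \emph{Beauville surface of unmixed type}. These surfaces were
defined by Catanese~\cite{Cat}, and Bauer, Catanese and Grunewald~\cite{BCG}
expressed their existence in terms of $H$ alone, as follows.

\begin{defn}\label{defn.beau}
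By a \emph{triple} in $H$ we mean a sequence $X=(a,b,c)$ of elements with
$abc=1$. Its \emph{type} is the sequence of their orders. We write
$\Sigma(X)$ for the union of all conjugates of $\langle a\rangle$,
$\langle b\rangle$ and $\langle c\rangle$. An \emph{unmixed Beauville
structure of type} $(\tau_1,\tau_2)$ is a pair of generating triples
$X_1,X_2$ of $H$, of types $\tau_1,\tau_2$, with
$\Sigma(X_1)\cap\Sigma(X_2)=\{1\}$.
\end{defn}

Replacing $(a,b,c)$ by $(b,c,a)$ or $(c^{-1},b^{-1},a^{-1})$ changes neither
$\Sigma$ nor the group generated, so we reorder types freely. A type
$\tau=(r,s,t)$ is \emph{hyperbolic} if $1/r+1/s+1/t<1$. In that case $H$ has
a generating triple of type $\tau$ exactly when it is a \emph{smooth
quotient}, that is, a quotient by a torsion-free normal subgroup, of the
triangle group
\[
 T_\tau=\langle x,y,z : x^r=y^s=z^t=xyz=1\rangle .
\]

Every non-abelian finite simple group other than $A_5$ has an unmixed
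Beauville structure. This was conjectured in~\cite{BCG}, proved for
$\PSL_2(q)$ in~\cite{FJ,GP}, for large groups in~\cite{GLL}, and in general
in~\cite{FMP,GM}. For $\PSL_2(q)$ and $\PGL_2(q)$, Garion~\cite{Ga} went
further and found all the types that occur. We reprove her two theorems.

\subsection*{Beauville structures for $\PSL_2(q)$ and $\PGL_2(q)$}
Throughout, $p$ is a prime, $q=p^e$, $G=\PSL_2(q)$ and $G_1=\PGL_2(q)$. We fix
two hyperbolic types $\tau_i=(r_i,s_i,t_i)$ and put
\[
 g=\gcd(r_1s_1t_1,\,r_2s_2t_2).
\]
The words \emph{admissible} and \emph{regular} and the number
$\mu_{\PSL}(\tau)$ are defined by congruences in \S\ref{sect.orders} and
\S\ref{sect.hyp}.

\begin{theorem}[Garion]\label{thm.PSL}
For $q>5$, the following two conditions are together necessary and sufficient
for $G$ to have an unmixed Beauville structure of type $(\tau_1,\tau_2)$.
\begin{enumerate}
\item[(i)] $G$ is a smooth quotient of $T_{\tau_1}$ and of $T_{\tau_2}$.
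Equivalently, each $\tau_i$ is admissible and regular, with
$\mu_{\PSL}(\tau_i)=e$.
\item[(ii)] Either $g=1$, or all of the following hold: $p$ is odd, $e$ is
even, $q>9$, $g\in\{p,p^2\}$, and whenever some $\tau_i$ is a reordering of
$(p,p,n)$, the number $n$ differs from $p$ and is a good $G$-order.
\end{enumerate}
\end{theorem}

\begin{defn}\label{defn.good}
For odd $q$, an integer $n>1$ is a \emph{good $G$-order} if $n$ is odd and
$q\equiv\pm1\pmod n$, or $n$ is even and $q\equiv\pm1\pmod{4n}$.
\end{defn}

\begin{theorem}[Garion]\label{thm.PGL}
For odd $q>3$, the following four conditions are together necessary and
sufficient for $G_1$ to have an unmixed Beauville structure of type
$(\tau_1,\tau_2)$.
\begin{enumerate}
\item[(i)] $G_1$ is a smooth quotient of $T_{\tau_1}$ and of $T_{\tau_2}$.
Equivalently, each $\tau_i$ is admissible and irregular, with
$\mu_{\PSL}(\tau_i)=2e$.
\item[(ii)] $\gcd(m,n)\le2$ for every entry $m$ of $\tau_1$ and every entry
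$n$ of $\tau_2$.
\item[(iii)] The even entries of one type divide $q-1$, and those of the
other divide $q+1$.
\item[(iv)] If $\tau_i$ has an entry $2$, then, up to order, it is a good
involuting type.
\end{enumerate}
\end{theorem}

\begin{defn}\label{defn.inv}
Let $q\equiv\ep\pmod4$ with $\ep=\pm1$. A hyperbolic type $(r,s,2)$ is
\emph{good involuting} if either
\begin{enumerate}
\item[(a)] each of $r,s$ divides $q-\ep$ but not $(q-\ep)/2$, or
\item[(b)] one of $r,s$ is odd, and the other divides $q+\ep$ but not
$(q+\ep)/2$.
\end{enumerate}
\end{defn}

The proof in~\cite{Ga} quotes the equivalences in~(i) from
Langer--Rosenberger~\cite{LR1} and Levin--Rosenberger~\cite{LR2}, who build on
Macbeath~\cite{Mac}. It then treats the types $(p,p,n)$ by computing traces
and deciding when $2\pm\ga$ is a square in $\F_q$, and it treats $q=9$ from a
computed table.

We replace the hard steps by one operation. If $(a,j,c)$ is a triple and $j$
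is an involution, its \emph{double} is the triple $(a,jaj,c^2)$. Doubling is
used twice.
\begin{itemize}
\item The delicate part of~(i) is to avoid generating $S_4$ or $A_5$. This
can happen for only five hyperbolic types, all of the form $(m,m,n)$. We
obtain them by doubling the types $(m,2,2n)$, for which it cannot happen.
\item A generating triple of type $(p,p,n)$ whose first two members are
conjugate is always a double. This explains both the good orders and the
exception $q=9$, where one would have to double the non-hyperbolic type
$(3,2,5)$.
\end{itemize}
As a result we use no theorem from~\cite{Ga,LR1,LR2,Mac} and no machine
computation.

Several ingredients are borrowed. Doubling is the classical index two
inclusion $T_{(m,m,n)}<T_{(m,2,2n)}$; see Singerman~\cite{Si}. Only its use for
the two purposes above is offered as new. The construction of triples from
traces, the polynomial $\kappa$ below and the use of the trace field are due to
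Macbeath~\cite{Mac}; see~\cite{CPS,CV} for later treatments.
Lemmas~\ref{lem.inv} and~\ref{lem.classes} are condensed forms of statements
in \cite[\S3.4, \S4.2]{Ga}, and the two classes of involutions of $\PGL_2(p)$
are used in the same way in~\cite{GJT}. Products of unipotent classes are
described in terms of good orders in~\cite{Ga2,KKM}.

\subsection*{Organization}
Section~\ref{sect.pre} lists the standard facts we assume.
Section~\ref{sect.tri} proves the equivalences in~(i), and studies triples
containing an involution or two unipotents. Section~\ref{sect.beau} deduces
Theorems~\ref{thm.PSL} and~\ref{thm.PGL}.

\section{Preliminaries}\label{sect.pre}

\subsection{The groups $\PSL_2(q)$ and $\PGL_2(q)$}\label{sect.groups}
Let $k$ be an algebraic closure of $\F_p$, and let $Q$ denote an arbitrary
power of $p$. We regard $\PSL_2(Q)$ and $\PGL_2(Q)$ as subgroups of
$\PGL_2(k)=\PSL_2(k)$, acting on $\PP^1(k)$. Finitely generated subgroups of
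$\PGL_2(k)$ are finite. The index of $G$ in $G_1$ is $d=\gcd(2,q-1)$. The
group $G$ is simple for $q>3$, and $\PSL_2(9)\cong A_6$. For these facts and
those in \S\ref{sect.elements}, see \cite[II.6--II.8]{Hu}.

\subsection{Group elements}\label{sect.elements}
A non-trivial element of $G_1$ is \emph{unipotent} if it fixes exactly one
point of $\PP^1(\F_q)$. The unipotent elements are those of order $p$. They
lie in $G$ and generate it. Those fixing a given point form, with the identity,
an abelian group which is transitive on the other $q$ points.

Every other non-trivial element lies in a \emph{torus}, a cyclic group of
order $q-\eta$. Here $\eta=1$ if the element fixes two points of
$\PP^1(\F_q)$ and $\eta=-1$ if it fixes none. We call $\eta$ the \emph{sign}
of the element; it is shared by its non-trivial powers. Tori of the same order
are conjugate under $G$, and each meets $G$ in its subgroup of index $d$.

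We also use Fricke's lemma~\cite{Ho}. For each group word $w$ in two letters
there is a polynomial $P_w$ with integer coefficients such that
\begin{equation}\label{eq.fricke}
 \tr w(A,B)=P_w(\tr A,\tr B,\tr AB)\qquad\text{for all }A,B\in\SL_2(k).
\end{equation}
It follows by induction from the identity $\tr MN+\tr MN^{-1}=\tr M\tr N$.

\subsection{Subgroups}\label{sect.subgroups}
A \emph{subfield subgroup} of $\PGL_2(k)$ is a conjugate of some $\PSL_2(Q)$
or $\PGL_2(Q)$. The following is Dickson's theorem \cite[Ch.~XII]{Di}; for this
form of it see \cite[Theorems B and C]{Fa}.

\begin{thm}\label{thm.dickson}
A finite subgroup of $\PGL_2(k)$ with no fixed point on $\PP^1(k)$ is
dihedral, or isomorphic to $A_4$, $S_4$ or $A_5$, or a subfield subgroup.
\end{thm}

Two remarks hold in any group $L$. First, if $L$ has a subgroup of index two,
then exactly two members of any generating triple lie outside it. Second, we
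have the following.

\begin{lemma}[Doubling]\label{lem.double}
Let $(a,j,c)$ be a generating triple of $L$ with $j^2=1$. Then $(a,jaj,c^2)$
is a triple, and it generates a subgroup of index at most two in $L$.
\end{lemma}

\begin{proof}
We have $a\cdot jaj=(aj)^2=c^{-2}$. The subgroup $\langle a,jaj\rangle$ is
normalized by $j$, and together with $j$ it generates $L$.
\end{proof}

\section{Hyperbolic triangle groups and $\PSL_2(q)$, $\PGL_2(q)$}\label{sect.tri}

\subsection{Orders and traces}\label{sect.orders}
Call $n\ge2$ \emph{admissible} if $n=p$ or $p\nmid n$. These are the orders of
the non-trivial elements of $\PGL_2(k)$. Put $n^*=\gcd(2,n)\,n$. For
$p\nmid n$ let
\[
 \mu_{\PGL}(n)=\min\{f>0 : p^f\equiv\pm1 \ (\mathrm{mod}\ n)\},\qquad
 \mu_{\PSL}(n)=\mu_{\PGL}(n^*),
\]
and let $\mu_{\PGL}(p)=\mu_{\PSL}(p)=1$. A type is admissible if its entries
are, and then
\[
 \mu_{\PSL}(r,s,t)=\lcm\bigl(\mu_{\PSL}(r),\mu_{\PSL}(s),\mu_{\PSL}(t)\bigr).
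\]

Let $\Tr(n)$ be the set of traces of the matrices in $\SL_2(k)$ whose image
has order $n$. By the Jordan form, the trace of a non-scalar matrix determines
the order of its image, and
\[
 \Tr(p)=\{\pm2\},\qquad
 \Tr(n)=\{u+u^{-1} : u\in k^\times,\ u^2\text{ has order }n\}\quad(p\nmid n).
\]
Thus $\Tr(n)=-\Tr(n)$ and $\Tr(2)=\{0\}$. For $p\nmid n$, the set $\Tr(n)$ has
$\varphi(n)$ elements if $p$ is odd and $\varphi(n)/2$ if $p=2$, where
$\varphi$ is Euler's function.

\begin{lemma}\label{lem.degree}
If $\al\in\Tr(n)$, then $\al$ has degree $\mu_{\PSL}(n)$ over $\F_p$, and
$\al^2$ has degree $\mu_{\PGL}(n)$.
\end{lemma}

\begin{proof}
This is clear for $n=p$. Otherwise $\al=u+u^{-1}$ lies in $\F_Q$ if and only
if $u^Q=u^{\pm1}$, that is, $Q\equiv\pm1$ modulo the order of $u$. This order
is $n^*$, except that it may be $2n$ when $n$ and $p$ are both odd; in that
case the congruences modulo $n$ and $2n$ are equivalent. For
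$\al^2=u^2+u^{-2}+2$, apply the same criterion to $u^2$.
\end{proof}

\subsection{Hyperbolic triples and $\PSL_2(q)$, $\PGL_2(q)$}\label{sect.hyp}

\begin{defn}\label{defn.irr}
Let $\tau$ be an admissible hyperbolic type and $\mu=\mu_{\PSL}(\tau)$.
Suppose that $p$ is odd and $\mu$ is even. An entry $n$ of $\tau$ is
\emph{inner} if $\mu_{\PSL}(n)$ divides $\mu/2$, and \emph{outer} if
$\mu_{\PGL}(n)$ divides $\mu/2$ but $\mu_{\PSL}(n)$ does not. We call $\tau$
\emph{irregular} if one entry is inner and each of the other two is outer or
equal to $2$. In all other cases, including $p=2$ and $\mu$ odd, $\tau$ is
\emph{regular}. Put
\[
 H_\tau=\PSL_2(p^{\mu})\ \text{ if $\tau$ is regular},\qquad
 H_\tau=\PGL_2(p^{\mu/2})\ \text{ if $\tau$ is irregular}.
\]
\end{defn}

Outer entries are even, the entries $2$ and $p$ are inner, and a hyperbolic
type has at most one entry $2$. So an irregular type has two outer entries and
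an inner one other than $2$, or two outer entries and a $2$, or one outer
entry, one inner entry and a $2$. These are the cases $(\al)$, $(\be)$,
$(\ga)$ of \cite[Lemma 3.6]{Ga}. Since an irregular type has at least two even
entries, the numerical conditions in our Theorems~\ref{thm.PSL}(i)
and~\ref{thm.PGL}(i) are exactly those of Tables 4 and 5 of~\cite{Ga}.

The groups in Theorems~\ref{thm.PSL} and~\ref{thm.PGL} have order greater than
$60$. Hence both equivalences in~(i) follow from the next theorem.

\begin{thm}[cf.~\cite{LR1,LR2}]\label{thm.tri}
Let $\tau$ be an admissible hyperbolic type and $\mu=\mu_{\PSL}(\tau)$.
\begin{enumerate}
\item[(a)] If $\PSL_2(Q)$ has a generating triple of type $\tau$, then $\tau$
is regular and $p^\mu=Q$. If $Q$ is odd and $\PGL_2(Q)$ has one, then $\tau$
is irregular and $p^\mu=Q^2$. In both cases the group is $H_\tau$.
\item[(b)] If $|H_\tau|>60$, then $H_\tau$ has a generating triple of type
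$\tau$.
\end{enumerate}
\end{thm}

\subsection{Generating triples and irregular triples}\label{sect.gen}

\begin{proof}[Proof of Theorem~\ref{thm.tri}(a)]
Let $(a,b,c)$ be the triple. Lift $a,b$ to $A,B\in\SL_2(k)$, and let
$\al,\be,\ga$ be the traces of $A,B,AB$. The field $F=\F_p(\al,\be,\ga)$ has
$p^\mu$ elements by Lemma~\ref{lem.degree}. By~\eqref{eq.fricke}, it is also
the field generated by the traces of the lifts of all elements of
$\langle a,b\rangle$.

Suppose that $\langle a,b\rangle=\PSL_2(Q)$. These traces then fill $\F_Q$, so
$F=\F_Q$. Assume that $\tau$ is irregular, and let $\sigma$ be the
automorphism of $F$ of order two. By Lemma~\ref{lem.degree}, $\sigma$ fixes
the traces belonging to inner entries and negates those belonging to outer
entries or to the entry $2$. So $\sigma$ negates two of $\al,\be,\ga$ and
fixes the third. In other words, $(\sigma\al,\sigma\be,\sigma\ga)$ is the
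sequence of traces attached to the pair $(\pm A,\pm B)$ for some choice of the
two signs. By~\eqref{eq.fricke}, $\sigma(\tr w(A,B))=\pm\tr w(A,B)$ for every
word $w$. Hence $\sigma(x)=\pm x$ for every $x\in F$. This is impossible: if
$\sigma(x)=-x\ne0$, then $\sigma(1+x)=1-x\ne\pm(1+x)$.

Now suppose that $\langle a,b\rangle=\PGL_2(Q)$ with $Q$ odd. The elements
outside $\PSL_2(Q)$ lift to the matrices $M/\sqrt{\det M}$, where
$M\in\GL_2(Q)$ has non-square determinant. Their traces are not all zero, and
each non-zero one lies outside $\F_Q$ and has its square in $\F_Q$. Hence
$F=\F_{Q^2}$. One of $a,b,c$ lies in $\PSL_2(Q)$, so its order is inner by
Lemma~\ref{lem.degree}. The other two lie outside $\PSL_2(Q)$, so their orders
are outer or equal to $2$.
\end{proof}

Call a type \emph{exceptional} if, up to order, it is one of
\begin{equation}\label{eq.exc}
 (4,4,3),\quad(5,5,2),\quad(5,5,3),\quad(3,3,5),\quad(5,5,5).
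\end{equation}

\begin{lemma}\label{lem.generic}
Let $\tau=(r,s,t)$ be admissible, hyperbolic and not exceptional. Then some
triple of type $\tau$ in $\PGL_2(k)$ generates a subfield subgroup.
\end{lemma}

\begin{proof}
We first choose $\al\in\Tr(r)$, $\be\in\Tr(s)$, $\ga\in\Tr(t)$ so that
\[
 \kappa(\al,\be,\ga)=\al^2+\be^2+\ga^2-\al\be\ga-4\neq0 .
\]
As $\kappa$ is monic and quadratic in each variable, this is possible if one of
the three sets has at least three elements. That covers $p=2$: the hyperbolic
types with entries in $\{2,3,5\}$ are exceptional, so some entry $n\ge7$ is
odd, and $\varphi(n)\ge6$. For odd $p$ it leaves the types with entries in
$\{2,3,4,6,p\}$. If no entry is $2$, then
$\kappa(\al,\be,-\ga)-\kappa(\al,\be,\ga)=2\al\be\ga\ne0$, so one of $\pm\ga$
will do. The remaining types are $(2,s,p)$ with $s>2$, $(2,4,6)$ and
$(2,6,6)$. For these, $\kappa=\be^2+\ga^2-4$ equals $\be^2$, $2+3-4$ and
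$3+3-4$ respectively, and is non-zero.

Write $\ga=v+v^{-1}$ with $v\in k^\times$, and put
\[
 A=\begin{pmatrix}\al&-1\\1&0\end{pmatrix},\qquad
 B=\begin{pmatrix}0&v\\-v^{-1}&\be\end{pmatrix}.
\]
Then $A,B,AB$ have traces $\al,\be,\ga$. A common eigenvector of $A$ and $B$,
with eigenvalues $x$ and $y$, would give $\al=x+x^{-1}$, $\be=y+y^{-1}$,
$\ga=xy+(xy)^{-1}$, and hence $\kappa=0$. So there is none, and in particular
none of $A,B,AB$ is scalar. The image of $(A,B,(AB)^{-1})$ is therefore a
triple of type $\tau$, generating a finite group with no fixed point on
$\PP^1(k)$.

It remains to exclude the small groups in Theorem~\ref{thm.dickson}. A
generating triple of a dihedral group contains two involutions, so its type is
not hyperbolic. A generating triple of $S_4$ consists of two odd permutations
and an even one, so its type is hyperbolic only if it is $(4,4,3)$. In $A_4$
and $A_5$ the entries lie in $\{2,3,5\}$, so a hyperbolic type is exceptional.
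\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.tri}(b)]
By part~(a), it is enough to find a triple of type $\tau$ generating some
subfield subgroup. By Lemma~\ref{lem.generic} we may assume that
$\tau=(m,m,n)$ is one of the types~\eqref{eq.exc}. Then $p$ is odd, since
$p=2$ would give $H_\tau=\PSL_2(4)$, of order $60$.

Suppose that $n\ne p$. The type $(m,2,2n)$ is then admissible, and it is one of
\[
 (4,2,6),\quad(5,2,4),\quad(5,2,6),\quad(3,2,10),\quad(5,2,10).
\]
These are hyperbolic and not exceptional, so some triple of type $(m,2,2n)$
generates a subfield subgroup $L$. Its double has type $\tau$ and generates a
subgroup of index at most two in $L$. This subgroup contains all elements of
$L$ of the odd order $p$, so it is again a subfield subgroup.

Suppose that $n=p$. For $(4,4,3)$ we get $H_\tau=\PGL_2(3)$, and for $(3,3,5)$
and $(5,5,5)$ we get $H_\tau=\PSL_2(5)$. These groups have order at most $60$.
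For $(5,5,3)$ we get $H_\tau=\PSL_2(9)\cong A_6$. The permutations
$(1\,2\,3\,4\,5)$ and $(1\,6\,2)$ have a product of order $5$. They generate a
$2$-transitive subgroup of $A_6$ containing a $3$-cycle, hence all of $A_6$.
\end{proof}

\subsection{Irregular triples containing involutions}\label{sect.inv}
Let $q$ be odd and $q\equiv\ep\pmod4$, with $\ep=\pm1$. By
\S\ref{sect.elements}, an element of $G_1$ of order $n>2$ has sign $\eta$ if
and only if $n\mid q-\eta$. An element of order $n$ and sign $\eta$ lies in $G$
if and only if $n\mid(q-\eta)/2$. As $(q+\ep)/2$ is odd, all elements of even
order in $G$ have sign $\ep$, while the involutions outside $G$ have sign
$-\ep$.

\begin{lemma}\label{lem.inv}
Let $(a,b,c)$ be a generating triple of $G_1$ of hyperbolic type $(r,s,2)$.
Its members of even order all have the same sign if and only if $(r,s,2)$ is
good involuting.
\end{lemma}

\begin{proof}
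We have $r,s>2$. If $c\in G$, then $c$ has sign $\ep$, and $a,b$ lie outside
$G$ and have even order. The signs agree exactly when
Definition~\ref{defn.inv}(a) holds, and (b) cannot hold. If $c\notin G$, then
$c$ has sign $-\ep$ and, say, $a\notin G$ and $b\in G$. The signs agree exactly
when $a$ has sign $-\ep$ and $s$ is odd, which is (b). Here (a) cannot hold,
since it would put $b$ outside $G$.
\end{proof}

\subsection{Generating triples containing unipotents}\label{sect.unip}

\begin{lemma}\label{lem.unip}
Let $p$ be odd, and let $n\ge2$ be prime to $p$.
\begin{enumerate}
\item[(a)] If $G$ has a generating triple $(a,b,c)$ of type $(p,p,n)$ with $a$
and $b$ conjugate in $G$, then $n$ is a good $G$-order.
\item[(b)] If $q>9$, $\mu_{\PSL}(n)=e$ and $n$ is a good $G$-order, then $G$
has such a triple.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $b=hah^{-1}$ with $h\in G$. Let $x$ be the fixed point of $a$, so that
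$y=h(x)$ is that of $b$. As $a$ and $b$ generate $G$, we have $y\ne x$, and so
$h^{-1}(x)\ne x$. Hence some $u\in G$, unipotent or trivial, fixes $x$ and
sends $y$ to $h^{-1}(x)$. It commutes with $a$, so $j=hu$ still conjugates $a$
to $b$. Moreover $j$ interchanges $x$ and $y$. It therefore has the form
$z\mapsto\la/z$ in a suitable coordinate, and is an involution. Thus
$c^{-1}=ab=(aj)^2$. If $n$ is even, then $aj\in G$ has order $2n$, so $2n$
divides $(q-1)/2$ or $(q+1)/2$. If $n$ is odd, it divides $q-1$ or $q+1$,
being the order of $c$.

(b) Put $m=n^*\ge3$, so that $\mu_{\PGL}(m)=\mu_{\PSL}(n)=e$. That $n$ is good
means that $q\equiv\pm1\pmod{m^*}$, so $\mu_{\PSL}(m)=e$ as well. The type
$\tau=(p,2,m)$ is hyperbolic unless it is $(3,2,4)$, $(3,2,5)$ or $(5,2,3)$,
and these would give $q=9$, $9$ and $5$. It has $\mu_{\PSL}(\tau)=e$ and no
outer entry, so $H_\tau=G$. By Theorem~\ref{thm.tri}(b), $G$ has a generating
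triple $(a,j,c)$ of type $\tau$. Its double $(a,jaj,c^2)$ has type $(p,p,n)$,
and generates $G$ because $G$ is simple.
\end{proof}

\begin{rem}
Corollary 3.16 of~\cite{Ga} asserts that, for good $n$, the two unipotents are
conjugate in \emph{every} triple of type $(p,p,n)$. This is too strong. In
$A_6\cong\PSL_2(9)$, the non-conjugate elements $(1\,2\,3)(4\,5\,6)$ and
$(1\,4\,2)$ have a product of the good order $5$; see also
\cite[Theorem 3.20]{KKM}. Theorem~\ref{thm.PSL} is unaffected, since it needs
only the existence statement~(b).
\end{rem}

\section{Beauville structures for $\PSL_2(q)$ and $\PGL_2(q)$}\label{sect.beau}

\subsection{Conjugacy classes in $\PSL_2(q)$ and $\PGL_2(q)$}
The sets $\Sigma(X)$ are closed under conjugation and taking powers. So, as is
well known, two generating triples $X_1,X_2$ form a Beauville structure if and
only if no conjugacy class of subgroups of prime order lies in both
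$\Sigma(X_1)$ and $\Sigma(X_2)$. If $X_i$ has type $\tau_i$, the primes $\ell$
for which both sets contain a subgroup of order $\ell$ are the prime divisors
of $g$.

\begin{lemma}\label{lem.classes}
\leavevmode
\begin{enumerate}
\item[(a)] In $G$, subgroups of the same prime order $\ell$ are conjugate,
unless $\ell=p$ is odd and $e$ is even. In that case they form two classes,
which are interchanged by the elements of $G_1\setminus G$, and elements of
order $p$ which generate conjugate subgroups are conjugate.
\item[(b)] In $G_1$, for odd $q$, subgroups of the same odd prime order are
conjugate, and two involutions are conjugate if and only if they have the same
sign.
\end{enumerate}
\end{lemma}

\begin{proof}
A torus has at most one subgroup of each order, and tori of equal order are
conjugate under $G$. This settles the primes $\ell\ne p$, because
$(q-1)/d$ and $(q+1)/d$ are coprime and no odd prime divides both $q-1$ and
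$q+1$.

Every element of order $p$ is conjugate in $G$ to a translation
$z\mapsto z+\la$. An element conjugating one translation to another fixes
$\infty$. Such elements of $G$ multiply $\la$ by arbitrary non-zero squares of
$\F_q$, and those of $G_1$ multiply it by arbitrary non-zero elements. Passing
to another generator of the same subgroup multiplies $\la$ by an arbitrary
element of $\F_p^\times$. If $p=2$, every element of $\F_q$ is a square. If $p$
is odd, $\F_p^\times$ consists of squares of $\F_q$ exactly when $e$ is even.
The claims follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.PSL}}
The two forms of~(i) are equivalent by Theorem~\ref{thm.tri}, and they say that
$G$ has generating triples of types $\tau_1$ and $\tau_2$. So we may assume~(i).
If $g=1$, any two such triples form a Beauville structure. Assume that $g>1$.

\subsubsection*{Sufficiency}
Suppose that~(ii) holds. Choose generating triples $X_i$ of type $\tau_i$ whose
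members of order $p$ are conjugate to each other. This is automatic if $p$
occurs once in $\tau_i$, and Lemma~\ref{lem.unip}(b) provides it if $p$ occurs
twice. Then each $\Sigma(X_i)$ contains just one of the two classes of
subgroups of order $p$. After conjugating $X_2$ by an element of
$G_1\setminus G$ if necessary, the classes are different. No other prime divides
$g$, so $(X_1,X_2)$ is a Beauville structure.

\subsubsection*{Necessity}
Let $(X_1,X_2)$ be a Beauville structure of type $(\tau_1,\tau_2)$. By
Lemma~\ref{lem.classes}(a), $g$ is a power of $p$, the prime $p$ is odd, $e$ is
even, and the members of order $p$ of each $X_i$ are conjugate to each other.
Neither type is $(p,p,p)$, because $\mu_{\PSL}(p,p,p)=1\ne e$. As the types are
admissible, $g\in\{p,p^2\}$. If $\tau_i=(p,p,n)$, then $n$ is good by
Lemma~\ref{lem.unip}(a).

Finally, suppose that $q=9$. The entries then lie in $\{2,3,4,5\}$. Since
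$3\mid g$ and $5\nmid g$, one of the types has an entry $3$ and no entry $5$.
Being hyperbolic, it is $(3,3,4)$ or $(4,4,3)$. But $4$ is not a good order for
$q=9$, and $(4,4,3)$ is irregular for $p=3$. Hence $q>9$. \qed

\subsection{Proof of Theorem~\ref{thm.PGL}}
As before we may assume~(i). Let $X_1,X_2$ be any generating triples of $G_1$ of
types $\tau_1,\tau_2$. Each has two members outside $G$. These have even order,
and at least one of them has order greater than $2$. By
Lemma~\ref{lem.classes}(b), $(X_1,X_2)$ is a Beauville structure if and only if
\begin{enumerate}
\item[$(*)$] no odd prime divides $g$, the members of even order of one triple
all have sign $1$, and those of the other all have sign $-1$.
\end{enumerate}

\subsubsection*{Necessity}
Condition $(*)$ gives~(iii) at once, and~(iv) by Lemma~\ref{lem.inv}. It gives
(ii) because $\gcd(q-1,q+1)=2$.

\subsubsection*{Sufficiency}
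By~(ii), no odd prime divides $g$. By~(iii), the members of even order greater
than $2$ have sign $1$ in one triple and sign $-1$ in the other. By~(iv) and
Lemma~\ref{lem.inv}, an involution in either triple has the same sign as those
members of that triple. So $(*)$ holds. \qed

\begin{thebibliography}{99}

\bibitem{BCG}
I. Bauer, F. Catanese, F. Grunewald, \textit{Beauville surfaces without real
structures}, in: Geometric methods in algebra and number theory, Progr. Math.
\textbf{235}, Birkh\"auser, 2005, 1--42.

\bibitem{Cat}
F. Catanese, \textit{Fibred surfaces, varieties isogenous to a product and
related moduli spaces}, Amer. J. Math. \textbf{122} (2000), 1--44.

\bibitem{CV}
P.L. Clark, J. Voight, \textit{Algebraic curves uniformized by congruence
subgroups of triangle groups}, Trans. Amer. Math. Soc. \textbf{371} (2019),
33--82.

\bibitem{CPS}
M. Conder, P. Poto\v{c}nik, J. \v{S}ir\'a\v{n}, \textit{Regular hypermaps over
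projective linear groups}, J. Aust. Math. Soc. \textbf{85} (2008), 155--175.

\bibitem{Di}
L.E. Dickson, \textit{Linear groups with an exposition of the Galois field
theory}, Teubner, Leipzig, 1901.

\bibitem{Fa}
X. Faber, \textit{Finite $p$-irregular subgroups of $\PGL_2(k)$}, La Matematica
\textbf{2} (2023); arXiv:1112.1999.

\bibitem{FMP}
B. Fairbairn, K. Magaard, C. Parker, \textit{Generation of finite quasisimple
groups with an application to groups acting on Beauville surfaces}, Proc.
London Math. Soc. \textbf{107} (2013), 744--798.

\bibitem{FJ}
Y. Fuertes, G.A. Jones, \textit{Beauville surfaces and finite groups},
J. Algebra \textbf{340} (2011), 13--27.

\bibitem{Ga}
S. Garion, \textit{On Beauville structures for $\PSL_2(q)$}, arXiv:1003.2792.

\bibitem{Ga2}
S. Garion, \textit{Expansion of conjugacy classes in $\PSL_2(q)$},
arXiv:1307.6662.

\bibitem{GLL}
S. Garion, M. Larsen, A. Lubotzky, \textit{Beauville surfaces and finite simple
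groups}, J. Reine Angew. Math. \textbf{666} (2012), 225--243.

\bibitem{GP}
S. Garion, M. Penegini, \textit{New Beauville surfaces and finite simple
groups}, Manuscripta Math. \textbf{142} (2013), 391--408.

\bibitem{GJT}
G. Gonz\'alez-Diez, G.A. Jones, D. Torres-Teigell, \textit{Arbitrarily large
Galois orbits of non-homeomorphic surfaces}, arXiv:1110.4930.

\bibitem{GM}
R. Guralnick, G. Malle, \textit{Simple groups admit Beauville structures},
J. London Math. Soc. \textbf{85} (2012), 694--721.

\bibitem{Ho}
R.D. Horowitz, \textit{Characters of free groups represented in the
two-dimensional special linear group}, Comm. Pure Appl. Math. \textbf{25}
(1972), 635--649.

\bibitem{Hu}
B. Huppert, \textit{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{KKM}
H. Kishnani, R. Kundu, S.C. Mishra, \textit{Products of conjugacy classes in
$\SL_2(k)$ and $\PSL_2(k)$}, arXiv:2305.09886.

\bibitem{LR1}
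U. Langer, G. Rosenberger, \textit{Erzeugende endlicher projektiver linearer
Gruppen}, Results Math. \textbf{15} (1989), 119--148.

\bibitem{LR2}
F. Levin, G. Rosenberger, \textit{Generators of finite projective linear
groups. II}, Results Math. \textbf{17} (1990), 120--127.

\bibitem{Mac}
A.M. Macbeath, \textit{Generators of the linear fractional groups}, Proc.
Sympos. Pure Math. \textbf{12}, Amer. Math. Soc., 1969, 14--32.

\bibitem{Si}
D. Singerman, \textit{Finitely maximal Fuchsian groups}, J. London Math. Soc.
(2) \textbf{6} (1972), 29--38.

\end{thebibliography}
\end{document}
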